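\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\fF{\mathfrak{F}}\def\eps{\varepsilon}\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Exact asymptotics of correlations and $\alpha$-mixing coefficients
for nonuniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mixing systems with a first return map that is modelled by a Young
tower with exponential tails. We find the leading term of the correlation
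function for all dynamically H\"older observables, with no restriction on their
supports and no hypothesis on the return time. It is the contribution of the
orbits that visit the inducing set only logarithmically often. The error term is
optimal for every polynomial rate. For polynomial tails we also find the
asymptotics of the $\alpha$-mixing coefficients and the optimal logarithmic factor
in the Markarian--Chernov--Zhang bound. As applications we compute the leading
coefficient, for arbitrary H\"older observables, in the Bunimovich stadium, in
Bunimovich flowers and in dispersing billiards with cusps.
\end{abstract}

\centerline{AMS classification numbers: 37D25, 37A25, 37C83}

\tableofcontents

\section{Introduction and the main results}

\subsection{Motivation and related works}

Let $\cF$ be an invertible mixing transformation of a probability space
$(\cM,\mu)$. For bounded observables write $\hat f=f-\mu(f)$ and
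\[
 C_n(f,g)=\int_{\cM}\hat f\circ\cF^n\cdot\hat g\,d\mu .
\]
In many chaotic billiards these correlations decay polynomially, because orbits
spend long stretches of time in regions of weak hyperbolicity. Following
Markarian \cite{M04} and Chernov and Zhang \cite{CZ05}, one removes those regions
and obtains a set $M$ whose first return map has a Young tower with exponential
tails \cite{Y98}. Let $R$ be the first hitting time of $M$. If
$\mu(R>n)=\cO(n^{1-\alpha_0})$, then Young's theorem \cite{Y99} leads to
\begin{equation}\label{MCZ}
 C_n(f,g)=\cO\bigl((\ln n)^{\alpha_0}n^{1-\alpha_0}\bigr),
\end{equation}
see \cite{CZ05}. The logarithm was removed for particular systems in
\cite{CZ08,BK}.

Asymptotic formulas go back to the operator renewal theory of Sarig \cite{S} and
Gou\"ezel \cite{G}. For planar hyperbolic systems with singularities, Vaienti and
Zhang \cite[Theorem 1.3]{VZ} state that
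\begin{equation}\label{VZ}
 C_n(f,g)=\mu(R>n)\mu(f)\mu(g)+\cO\bigl(\mu(R>n)/n+\mu(R>n)^2\bigr).
\end{equation}
They require that $f$ and $g$ be supported in $M$, that the induced system be
time reversible, and that the law of $R$ be regularly varying with
$\alpha_0\ge2$. They also assume a bound, called (H3), on the measure of the
orbits that return to $M$ rarely. Bruin, Melbourne and Terhesiu \cite{BMT} proved
a formula of this type in any dimension, with the tail of a Young tower in place
of $\mu(R>n)$. They evaluated the leading term for stadia, semi-dispersing
billiards and billiards with cusps. B\'alint and Kom\'alovics \cite{BK} found the
exact order of decay for Bunimovich flowers and other systems with summable
correlations.

These asymptotics concern observables that vanish outside $M$, or decay quickly
away from $M$ as in \cite{BT}. This excludes the usual physical observables. It
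also gives a zero leading term whenever $\mu(f)=0$, although centred observables
may have correlations that are not $o(1/n)$ in the stadium and in billiards with
cusps \cite{BG,BCD}.

In this paper we remove the restriction on supports, together with (H3) and all
assumptions on the law of $R$. We show that $C_n(f,g)$ is the integral of
$\hat f\circ\cF^n\cdot\hat g$ over the orbits that return to $M$ rarely, up to an
error of the size that Gou\"ezel obtained for observables supported in the base of
a tower. The main term does not refer to a tower. The principle that correlations
are carried by trapped orbits is familiar in physics; Dettmann
\cite[Conjecture 3]{D} formulates a version of it for Lorentz flows. We treat maps
only.

The proof starts from the decomposition of an orbit at its first and last
renewals, as in \cite{G,BT,BMT}. The new ingredients are a renewal estimate with
a cutoff in the number of visits to $M$ (Lemma \ref{cutoff}), and a second
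difference argument that uses the zero means of $\hat f$ and $\hat g$ at the same
time (Section \ref{secmain}). No result of \cite{VZ} is used.

\subsection{Assumptions}

Fix $M\subset\cM$ with $\mu(M)>0$. Put $R(x)=\min\{j\ge1:\cF^jx\in M\}$ for
$x\in\cM$. Let $F=\cF^R:M\to M$, $\mu_M=\mu(\,\cdot\,|M)$ and $M_j=M\cap(R=j)$.
We assume that $F$ has a Young tower with exponential tails, and we state this in
symbolic form.

Let $\cA$ be a countable alphabet, $S$ the shift on $\Sigma=\cA^{\mathbb Z}$, and
$m$ an $S$-invariant probability measure. Write
$\omega^+=(\omega_0,\omega_1,\dots)$. Functions on $\cA$ are regarded as
functions of $\omega_0$. We fix $\theta,\vartheta\in(0,1)$.

\medskip\noindent\textbf{(A1) Bounded distortion.} The conditional probability
$q(\omega^+)=m(\omega_0\,|\,\omega_1,\omega_2,\dots)$ has a positive version such
that $|\ln q(x)-\ln q(x')|\le C\theta^j$ whenever $x$ and $x'$ have the same first
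$j\ge1$ symbols.

\medskip\noindent\textbf{(A2) Markov structure.} There are
$\sigma:\cA\to\{1,2,\dots\}$ and a measurable map $\pi_0:\Sigma\to M$ with
$\pi_0(S\omega)=F^{\sigma(\omega_0)}\pi_0(\omega)$, such that $\mu_M$ is
proportional to $\sum_{j\ge0}(F^j\circ\pi_0)_*(m|_{\sigma>j})$. For
$0\le j<\sigma(\omega_0)$, the number $R(F^j\pi_0\omega)$ depends only on
$\omega_0$ and $j$.

\medskip\noindent\textbf{(A3) Exponential tail.}
$\int_{\sigma>t}\sigma\,dm\le C\vartheta^t$ for all $t\ge0$.

\medskip
This is the Chernov--Markarian--Zhang structure of \cite{BMT}, with exponential
tails; $(\Sigma,S,m)$ is the natural extension of the return map to Young's
horseshoe. Geometric conditions that produce such a horseshoe are given in
\cite{C99,CZ05}. Noninvertible maps are covered by passing to their natural
extensions.

Put $\tau=\sum_{j<\sigma}R\circ F^j\circ\pi_0$, which is a function of $\omega_0$.
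By Kac's formula $\bar\tau=m(\tau)<\infty$. Let
\[
 \Delta=\{(\omega,\ell):0\le\ell<\tau(\omega_0)\},\qquad
 \nu=\bar\tau^{-1}\,m\times\text{counting},\qquad
 \pi(\omega,\ell)=\cF^\ell\pi_0(\omega).
\]
The tower map is $T(\omega,\ell)=(\omega,\ell+1)$, where
$(\omega,\tau(\omega_0))$ is identified with $(S\omega,0)$. Then
$\pi\circ T=\cF\circ\pi$ and $\pi_*\nu=\mu$. We use the same letter for a function
on $\cM$ and for its lift to $\Delta$.

A bounded measurable function $f$ belongs to $\cH^-$ if, outside a null subset of
$\Delta$ and for all $j\ge0$,
\[
 |f(\omega,\ell)-f(\omega',\ell)|\le C_f\,\theta^j
 \quad\text{whenever }\omega_i=\omega'_i\text{ for all }i\ge-j .
\]
We put $\|f\|_-=\|f\|_\infty+C_f$, with the least such $C_f$. The class $\cH^+$
and the norm $\|\cdot\|_+$ are defined in the same way, with ``$i\le j$'' in place
of ``$i\ge-j$''. Thus, as in \cite{VZ}, functions in $\cH^-$ need only be H\"older
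along stable manifolds, and functions in $\cH^+$ along unstable manifolds. The
dynamically H\"older functions of \cite{BMT} belong to both classes.

\subsection{Main results}

Define
\[
 N_n(x)=\#\{1\le i\le n:\cF^ix\in M\},\qquad C_{n,b}=\{N_n\le b\ln n\}.
\]
These sets appear in the upper bounds of \cite{M04,CZ05}, and with the threshold
$(b\ln n)^2$ in hypothesis (H3) of \cite{VZ}.

\begin{defn}
Let $a>0$ and $b\ge(a+2)/|\ln\vartheta|$. A positive nonincreasing sequence
$(\eps_n)_{n\ge1}$ is an \emph{admissible rate} if, for some $C$,
\[
 \mu(C_{n,b})\le C\eps_n\qquad\text{and}\qquad
 \eps_j\le C(n/j)^a\eps_n\qquad\text{for all }1\le j\le n.
\]
For such a sequence we put
$\displaystyle\zeta_n=\frac{\eps_n}{n}\sum_{j=1}^n\eps_j$.
\end{defn}

This places no condition on the system. The sequence
$\eps_n=n^{-a}+\sup_j\min\{1,j/n\}^a\mu(C_{j,b})$ is always admissible, and it
tends to zero by the ergodic theorem. Whenever $\eps_n\to0$ we have
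$\zeta_n=o(\eps_n)$.

Let $\chi$ be the continuous function that equals $1$ on $[0,1]$, is linear on
$[1,2]$, and vanishes on $[2,\infty)$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, and let $(\eps_n)$ be an admissible rate. There is $C>0$
such that the following hold for all $n\ge2$ and all $f\in\cH^-$, $g\in\cH^+$ with
$\|f\|_-,\|g\|_+\le1$.
\begin{itemize}
\item[(a)] For every integer $k$ with $b\ln n\le k\le\sqrt n$,
\[
 \Bigl|C_n(f,g)-\int_{\cM}\chi(N_n/k)\,\hat f\circ\cF^n\cdot\hat g\,d\mu\Bigr|
 \le C\zeta_n .
\]
\item[(b)] With a sharp cutoff,
\[
 \Bigl|C_n(f,g)-\int_{C_{n,b}}\hat f\circ\cF^n\cdot\hat g\,d\mu\Bigr|
 \le C\Bigl(\zeta_n+\eps_n\frac{\ln n}{n}\Bigr).
\]
\item[(c)] If $f$ and $g$ vanish outside $M$, then the integral in {\rm(b)} may be
replaced by $\mu(C_{n,b})\mu(f)\mu(g)$.
\end{itemize}
\end{theorem}

For $\eps_n=n^{1-\alpha_0}$, the error $\zeta_n$ has order $n^{-\alpha_0}$ if
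$\alpha_0>2$, order $n^{-2}\ln n$ if $\alpha_0=2$, and order $n^{2-2\alpha_0}$ if
$1<\alpha_0<2$. Proposition \ref{sharp} shows that the uniform bound in (a) is
optimal for every $\alpha_0>1$.

Next we specialise to polynomial tails. Let $\fF^u$ and $\fF^s$ be
$\sigma$-algebras whose indicator functions form bounded subsets of $\cH^+$ and
$\cH^-$ respectively. Suppose that $\cF^jM\in\fF^u$ and $\cF^{-j}M\in\fF^s$ for
$j\ge1$. The basic example is given by the unions of unstable manifolds and the
unions of stable manifolds. Another is given by the past and the future of the
process $\one_M\circ\cF^j$. The $\alpha$-mixing coefficient is
\[
 \alpha(n)=\sup\bigl\{|\mu(B^u\cap\cF^{-n}B^s)-\mu(B^u)\mu(B^s)|:
 B^u\in\fF^u,\ B^s\in\fF^s\bigr\}.
\]
The last part of the next theorem uses a form of condition (H3$'$) of \cite{VZ},
which originates in \cite{SV,CZ08}.

\medskip\noindent\textbf{(NC) No clustering.} For every $B>0$ there are
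$p\in(0,1)$ and $C>0$ such that, for all $j$,
\[
 \mu\bigl(x\in M_j:R(F^ix)>j^{1-p}\text{ for some }1\le i\le B\ln j\bigr)
 \le Cj^{-p}\mu(M_j).
\]

\begin{theorem}\label{poly}
Assume {\rm(A1)--(A3)}. Let $\alpha_0>1$, $b\ge(\alpha_0+2)/|\ln\vartheta|$,
$f\in\cH^-$ and $g\in\cH^+$.
\begin{itemize}
\item[(a)] If $\mu_M(R>n)=\cO(n^{-\alpha_0})$, then
$C_n(f,g)=\cO\bigl((\ln n)^{\alpha_0-1}n^{1-\alpha_0}\bigr)$. This order is
attained by a system with $\mu(M_j)=c\,j^{-1-\alpha_0}$ for all $j\ge2$.
\item[(b)] If $\mu_M(R>n)=n^{-\alpha_0+o(1)}$, then for every
$\kappa<\min\{1,\alpha_0-1\}$,
\begin{equation}\label{rel}
 C_n(f,g)=\int_{C_{n,b}}\hat f\circ\cF^n\cdot\hat g\,d\mu
 +\cO\bigl(n^{-\kappa}\mu(C_{n,b})\bigr).
\end{equation}
If $f$ and $g$ vanish outside $M$, the integral may be replaced by
$\mu(C_{n,b})\mu(f)\mu(g)$. Moreover, $\alpha(n)/\mu(C_{n,b})\to1$.
\item[(c)] If in addition {\rm(NC)} holds, then for some $\kappa>0$ the
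conclusions of {\rm(b)} hold with $(R>n)$ in place of $C_{n,b}$.
\end{itemize}
\end{theorem}

Part (a) gains a logarithm over \eqref{MCZ}, and shows that no further gain is
possible in general.

Finally we turn to billiards. For a table $Q$ with smooth boundary pieces
$\Gamma$, let $\cM$ be the disjoint union of the rectangles
$\Gamma\times[-\pi/2,\pi/2]$, with
$d\mu=(2|\partial Q|)^{-1}\cos\varphi\,dr\,d\varphi$. The classes of tables are
specified in Section \ref{secbill}.

\begin{theorem}\label{bill}
Let $f\in\cH^-$ and $g\in\cH^+$ be continuous on $\cM$; for example, let them be
H\"older continuous.
\begin{itemize}
\item[(I)] Consider the stadium with semicircles of radius $1$ and flat sides
$\Gamma_i$, $i\in\mathbb Z_2$, of length $L$. Put
$I_i(f)=L^{-1}\int_{\Gamma_i}\hat f(r,0)\,dr$. Then
\[
 nC_n(f,g)=\frac{c_*}{2}\sum_{i\in\mathbb Z_2}I_i(g)\,I_{i+n}(f)+o(1),\qquad
 c_*=\frac{4+3\ln3}{4-3\ln3}\cdot\frac{L^2}{4(\pi+L)},
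\]
and $n\alpha(n)\to c_*$.
\item[(II)] For a Bunimovich flower with focusing arcs $\Gamma_i$ of radii
$\rho_i$,
\[
 \lim_{n\to\infty}n^2C_n(f,g)=\frac1{8|\partial Q|}\sum_i\frac1{\rho_i^2}
 \iint_{\Gamma_i\times\Gamma_i}|r'-r|\,\hat g(r,\pm\tfrac\pi2)\,
 \hat f(r',\pm\tfrac\pi2)\,dr\,dr',
\]
where the sign corresponds to sliding along the arc from $r$ to $r'$.
\item[(III)] For a dispersing billiard with cusps,
\[
 nC_n(f,g)=\sum_{\rm cusps}\frac1{4\bar a|\partial Q|}\sum_{i\in\mathbb Z_2}
 \iint_{\varphi<\varphi'}\hat g(r_i,\varphi)\,\hat f(r_{i+n},\varphi')
 \sqrt{\cos\varphi\cos\varphi'}\,d\varphi\,d\varphi'+o(1).
\]
Here $r_0,r_1$ are the coordinates of the vertex on its two walls, and $\bar a$ is
the mean of their curvatures there. On both walls $\varphi$ is counted positive
away from the vertex.
\end{itemize}
\end{theorem}

For the stadium it follows that the variance of $\sum_{j<n}f\circ\cF^j$ is
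$(2c_*I^2+o(1))\,n\ln n$, where $I=(I_0(f)+I_1(f))/2$. The coefficient is twice
the variance in the limit theorem of B\'alint and Gou\"ezel \cite{BG}.

Below, $C$ denotes a constant that may change from line to line. It may depend on
the system and on the admissible rate, but not on $n$, $k$ or the observables.
Convolution of sequences is denoted by $*$.

\section{Estimates on the Markov tower}

Throughout Sections 2--4 we fix an admissible rate. Write
$\tau_j=\sum_{i<j}\tau(\omega_i)$ and $\sigma_j=\sum_{i<j}\sigma(\omega_i)$, with
both sums starting at $i=0$.

\subsection{Decoupling}

Let $\cB$ be the space of bounded functions of $\omega^+$ that are Lipschitz for
the metric $\theta^{s(x,x')}$, where $s(x,x')$ is the number of initial symbols
that $x$ and $x'$ share. Its norm, and the associated operator norm, are denoted
by $\|\cdot\|$. The transfer operator of the one-sided shift is
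$P\phi(x)=\sum_{e\in\cA}q(ex)\phi(ex)$. Put $\Pi\phi=m(\phi)\one$.

\begin{lemma}\label{dec}
\begin{itemize}
\item[(i)] If $\xi\in L^1(m)$ depends only on negative coordinates, then
$\|\mathbb E(\xi\,|\,\omega^+)\|\le C\|\xi\|_1$. In particular,
$m(Z\cap Z')\le Cm(Z)m(Z')$ if $Z$ is determined by the coordinates $<j$ and $Z'$
by the coordinates $\ge j$.
\item[(ii)] If $\xi\in L^1(m)$ depends only on $\omega_0,\dots,\omega_{j-1}$, then
$\|P^j(\xi\,\cdot)\|\le C\|\xi\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a word $e$ of length $j$ put $q_e(x)=\prod_{i<j}q(S^i(ex))$. By (A1) the
Lipschitz constant of $\ln q_e$ is bounded independently of $e$. Hence
$\|q_e\|\le Cm(q_e)=Cm([e])$. Now $q_e$ is the conditional probability of
$\{(\omega_{-j},\dots,\omega_{-1})=e\}$ given $\omega^+$, and
$P^j(\one_{[e]}\phi)(x)=q_e(x)\phi(ex)$. Both claims follow by linearity and
approximation in $L^1$.
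\end{proof}

\subsection{Returns to the base}

Let $K_n$ count the visits of a $T$-orbit to the base $\{\ell=0\}$ at times
$1,\dots,n$. We call these visits \emph{renewals}. Clearly $K_n\le N_n$.

The column over $\omega$ has exactly $\sigma(\omega_0)$ levels that project into
$M$. Suppose that $K_n=0$ and $N_n>t\ge0$. Then $\sigma(\omega_0)>t$, and $\ell$
lies at most $n$ steps below one of those levels. So (A3) gives
\begin{equation}\label{many}
 \nu(K_n=0,\ N_n>t)\le Cn\vartheta^t .
\end{equation}
By the choice of $b$,
\begin{equation}\label{bchoice}
 n\vartheta^{b\ln n}\le n^{-a-1}\le C\eps_n/n .
\end{equation}
Consequently
\begin{equation}\label{tail}
 \int(\tau-n)^+\,dm=\bar\tau\,\nu(K_n=0)\le C\eps_n .
\end{equation}

We need a regular majorant for the tail of $\tau$. Fix an integer $A>a+1$ and put
\[
 w(t)=\int\min\Bigl\{1,\frac{\tau}{t+1}\Bigr\}^A\,dm,\qquad t\ge0 .
\]
This function is nonincreasing. It satisfies
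\begin{equation}\label{wprop}
 w(t/\lambda)\le\lambda^Aw(t)\quad(\lambda\ge1),\qquad
 w(t)\ge(t+1)^{-A},\qquad m(\tau\ge t)\le2^Aw(t).
\end{equation}

\begin{lemma}\label{weight}
For all $n,j\ge1$, $t\ge0$ and $\kappa>0$ the following hold.
\begin{itemize}
\item[(i)] $nw(n)+\sum_{i\ge n}w(i)\le C\eps_n$. Also
$w(n)\sum_{i\le n}iw(i)\le C\zeta_n$ and $w*w\le Cw$.
\item[(ii)] $m(\tau_j\ge t)\le Cj^{A+1}w(t)$. If $j\le2\sqrt n$, then
$m(\tau_j\ge\kappa n)\le C_\kappa\,jw(n)$.
\item[(iii)] $\nu(1\le K_n\le j)\le Cj^{A+1}w(n)$. If $j\le2\sqrt n$, then
$\nu(1\le K_n\le j)\le Cjw(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{tail}, $\int_{\tau\ge2n}\tau\,dm\le C\eps_n$. Admissibility then
gives $\int_{\tau\ge n/\lambda}\tau\,dm\le C\lambda^a\eps_n$ for all
$\lambda\ge1$; when $n/\lambda<2$ we use $\eps_1\le Cn^a\eps_n$. Therefore
\[
 \sum_{i\ge n}w(i)\le2\int\tau\min\{1,\tau/n\}^{A-1}dm
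 \le C\sum_{i\ge0}2^{-i(A-1)}2^{ia}\eps_n\le C\eps_n .
\]
By \eqref{wprop}, $nw(n)\le C\sum_{i=n}^{2n}w(i)\le C\eps_n$. The second claim
follows from $\sum_{i\le n}iw(i)\le\sum_{j=1}^n\sum_{i\ge j}w(i)$. The third
follows from $(w*w)_n\le2w(n/2)\sum_iw(i)$.

(ii) The first bound follows from $m(\tau_j\ge t)\le j\,m(\tau\ge t/j)$. For the
second we use Hoffmann-J{\o}rgensen's stopping argument. Let $s=\kappa n/(4A)$.
Call a word \emph{minimal} if it has length at most $j$ and its $\tau$-sum first
reaches $s$ at its last letter. The cylinders of minimal words are disjoint. Their
total measure is $m(\tau_j\ge s)\le j\bar\tau/s$.

Suppose that $\tau_j\ge\kappa n$ and that $\tau(\omega_i)<s$ for all $0\le i<j$.
A minimal word made of these letters has $\tau$-sum less than $2s$. Hence
$\omega^+$ begins with $2A$ consecutive minimal words. By Lemma \ref{dec}(i),
\[
 m(\tau_j\ge\kappa n)\le j\,m(\tau\ge s)+(Cj/s)^{2A}
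 \le C_\kappa\bigl(jw(n)+n^{-A}\bigr)\le C_\kappa\,jw(n).
\]

(iii) Put $v_t=\sum_{0\le r<j}m(\tau_r=t)$. The events in this sum are disjoint,
so
\begin{equation}\label{vprop}
 v_t\le m(\tau_j\ge t)\le1,\qquad\sum_tv_t=j .
\end{equation}
Suppose that $K_n=r+1$. Let $i$ and $n-h$ be the times of the first and last
renewals. Then $\ell=\tau(\omega_0)-i$, $\tau_r(S\omega)=n-i-h$ and
$\tau(\omega_{r+1})>h$. Lemma \ref{dec}(i) gives
\[
 \nu(1\le K_n\le j)\le C(w*v*w)_n\le C(w*v)_n\le Cjw(n/2)+Cm(\tau_j\ge n/2).
\]
Now apply (ii).
\end{proof}

Since $K_n\le N_n$, part (iii) together with \eqref{many} and \eqref{bchoice}
yields
\begin{equation}\label{symdiff}
 \nu\bigl(\pi^{-1}C_{n,b}\,\triangle\,\{K_n=0\}\bigr)\le C\eps_n\frac{\ln n}{n},
 \qquad n\ge2 .
\end{equation}

\section{Renewal properties}

Let $d$ be the greatest common divisor of the values of $\tau$. It may exceed $1$
even though $\cF$ is mixing. For $|z|\le1$ put
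\[
 P_t=P(\one_{\tau=t}\,\cdot),\qquad P(z)=\sum_{t\ge1}P_tz^t .
\]
By Lemma \ref{dec}, $\|P_t\|\le Cm(\tau=t)$. We use two known facts.

The first concerns Gibbs--Markov maps \cite{AD,S,G}. The operator $I-P$ is
invertible on $\ker\Pi$, and $I-P(z)$ is invertible on $\cB$ when $|z|\le1$ and
$z^d\ne1$. This is the usual aperiodicity statement, applied to $\tau/d$.

The second is Wiener's lemma for Banach algebras \cite{BP}. If an operator-valued
power series has absolutely summable coefficients and is invertible at each point
of the closed unit disc, then its inverse is a power series with absolutely
summable coefficients.

The next lemma is a version of Gou\"ezel's estimate \cite{G} for the weight $w$.
The differentiation device in its proof is classical, cf.\ \cite{CNW}.

\begin{lemma}\label{wiener}
The coefficients of $z^t$ in
\[
 E(z)=(I-z^d\Pi)(I-P(z))^{-1}\quad\text{and}\quad
 \tilde E(z)=(I-P(z))^{-1}(I-z^d\Pi)
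\]
have norm $\cO(w(t))$.
\end{lemma}

\begin{proof}
Put $J(z)=(P-P(z))/(1-z^d)=\sum_{s\ge0}z^{ds}\sum_{t>ds}P_t$. Since
$P\Pi=\Pi P=\Pi$, the inverses of $E$ and $\tilde E$ are
\[
 D(z)=(I-P(z))(I-\Pi)+J(z)\Pi,\qquad \tilde D(z)=(I-\Pi)(I-P(z))+\Pi J(z).
\]
Their coefficients are $\cO(w(t))$. They are invertible when $|z|\le1$ and
$z^d\ne1$. When $z^d=1$ they are block triangular for the splitting
$\cB=\ker\Pi\oplus\mathbb C\one$. The diagonal blocks are $I-P$ and $\bar\tau/d$,
so they are invertible there too. Wiener's lemma gives $\sum_t\|E_t\|<\infty$.

The identity $E'=-ED'E$ reads $tE_t=-\sum_{i+j+h=t}E_i\,jD_j\,E_h$. Fix
$\kappa\in(0,1/3)$. If $1\le j<\kappa t$, then one of $i,h$ lies in $[t/3,t)$.
Separating these terms from those with $j\ge\kappa t$, we get
\[
 \|E_t\|\le Cw(\kappa t)+C\kappa\max_{t/3\le i<t}\|E_i\|,\qquad t\ge1,
\]
with $C$ independent of $\kappa$. Choose $\kappa$ so that $3^AC\kappa\le1/2$. By
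\eqref{wprop}, the ratios $e_t=\|E_t\|/w(t)$ satisfy
$e_t\le C\kappa^{-A}+\frac12\max_{i<t}e_i$. Hence they are bounded. The same proof
applies to $\tilde E$.
\end{proof}

Now fix integers $n$ and $1\le k\le\sqrt n$. Fix also a function
$\psi:\{0,1,\dots\}\to[0,1]$ such that
\begin{equation}\label{psi}
 |\psi(c+1)-\psi(c)|\le1/k\quad\text{for all }c,\qquad
 \psi(c)=1\quad\text{for }c\ge2k .
\end{equation}
For integers $t$ and $c\ge0$ define
\[
 U_t^c=\sum_{j\ge0}P^j\bigl(\one_{\tau_j=t}\,\psi(c+\sigma_j)\,\cdot\bigr),\qquad
 u(t,c)=m(U^c_t\one)\in[0,1].
\]
Both vanish for $t<0$.

Call a nonnegative sequence $(\eta_t)$ \emph{good} if it vanishes for $t<0$ and
satisfies
\[
 \sum_t\eta_t\le C,\qquad\sup_{t\ge\kappa n}\eta_t\le C_\kappa w(n)
 \quad\text{for every }\kappa>0,
\]
with constants independent of $n$, $k$ and $\psi$. The sequence $w$ is good. Sums
of good sequences are good. So are their convolutions, because one of the two
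indices in $(\eta*\eta')_t$ is at least $t/2$.

\begin{lemma}\label{cutoff}
There is a good sequence $\eta$ such that, for all $t\in\mathbb Z$ and $c\ge0$,
\[
 \|U_t^c-u(t,c)\Pi\|+|u(t,c)-u(t-d,c)|+|u(t,c+1)-u(t,c)|\le\eta_t .
\]
\end{lemma}

\begin{proof}
Put $v_t=\sum_{0\le j<2k}m(\tau_j=t)$. By \eqref{vprop} and Lemma
\ref{weight}(ii), the sequence $v/k$ is good. Since $\sigma_j\ge j$, condition
\eqref{psi} gives $|u(t,c+1)-u(t,c)|\le v_t/k$. This handles the third term.

Put $\varrho_t=\int_{\tau=t}\min\{1,\sigma/k\}\,dm$, so that
$\sum_t\varrho_t\le C/k$. Then $\sum_t(v*\varrho)_t\le C$. Since $v\le1$, we also
have
\[
 (v*\varrho)_t\le\frac Ck\sup_{s\ge t/2}v_s+m(\tau\ge t/2).
\]
Hence $v*\varrho$ is good.

Let $U^c(z)=\sum_tU^c_tz^t$ for $|z|<1$. The coefficients of
$Y(z)=(I-P(z))U^c(z)$ are
\[
 Y_t=\psi(c)\one_{t=0}I+\sum_{j\ge1}
 P^j\bigl(\one_{\tau_j=t}\,[\psi(c+\sigma_j)-\psi(c+\sigma_{j-1})]\,\cdot\bigr).
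\]
The coefficients of $\tilde Y(z)=U^c(z)(I-P(z))$ are given by the same formula
with $\sigma_{j-1}\circ S$ in place of $\sigma_{j-1}$. The bracket vanishes for
$j>2k$. It is bounded by $\min\{1,\sigma(\omega_{j-1})/k\}$ in the first case, and
by $\min\{1,\sigma(\omega_0)/k\}$ in the second. By Lemma \ref{dec},
\[
 \|Y_t\|+\|\tilde Y_t\|\le2\cdot\one_{t=0}+C(v*\varrho)_t
\]
uniformly in $c$.

We have $(I-z^d\Pi)U^c=EY$ and $U^c(I-z^d\Pi)=\tilde Y\tilde E$. By Lemma
\ref{wiener}, the norms of the operators
\[
 U_t^c-\Pi U_{t-d}^c\qquad\text{and}\qquad U^c_t-U^c_{t-d}\Pi
\]
are bounded by a good sequence that does not depend on $c$. Apply the first
operator to $\one$ and integrate. This bounds $u(t,c)-u(t-d,c)$. Next multiply the
first operator on the left, and the second on the right, by $I-\Pi$. This bounds
$(I-\Pi)U_t^c$ and $U_t^c(I-\Pi)$, and therefore
$U_t^c-\Pi U_t^c\Pi=U_t^c-u(t,c)\Pi$.
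\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The theorem follows from the fact that orbits with at least one renewal
contribute only to the error term.

\begin{proposition}\label{key}
Let $1\le k\le\sqrt n$, and let $\psi$ satisfy \eqref{psi}. If $f\in\cH^-$ and
$g\in\cH^+$ have zero mean, then
\[
 \Bigl|\int_{K_n\ge1}\psi(N_n)\,f\circ T^n\cdot g\,d\nu\Bigr|
 \le C\|f\|_-\|g\|_+\,\zeta_n .
\]
\end{proposition}

\begin{proof}
We may assume that $\|f\|_-=\|g\|_+=1$ and $n\ge4d$. Note that
$w(n)+\eps_n^2\le C\zeta_n$.

\medskip\noindent\textbf{Step 1. Reduction to one-sided observables.}
The map $T$ permutes the sets $\Delta_i=\{\ell\equiv i\bmod d\}$ cyclically. So
$d\cdot\pi_*(\nu|_{\Delta_i})$ is an $\cF^d$-invariant probability measure, and it
is absolutely continuous with respect to $\mu$. Since $\cF^d$ is ergodic, it equals
$\mu$. Thus $f$ and $g$ have zero mean on each $\Delta_i$.

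For $l\ge0$ let $g^{(l)}$ be the conditional expectation of $g$ given $\ell$ and
$(\omega_i)_{i\le l}$. Put $g_0=g^{(0)}$ and $g_l=g^{(l)}-g^{(l-1)}$. Define $f_r$,
$r\ge0$, in the same way, conditioning on $\ell$ and $(\omega_i)_{i\ge-r}$. Then
\[
 g=\sum_lg_l,\qquad f=\sum_rf_r,\qquad
 \|g_l\|_\infty\le C\theta^l,\qquad\|f_r\|_\infty\le C\theta^r .
\]
Every $g_l$ and $f_r$ has zero mean on each $\Delta_i$. Put
$\Lambda_l=(l+1)^{A+1}\theta^l$, which is summable. It suffices to bound the
integral for the pair $(f_r,g_l)$ by $C\Lambda_l\Lambda_r\zeta_n$. By Lemma
\ref{weight}(iii), the set $\{1\le K_n\le l+r\}$ contributes at most
$C\Lambda_l\Lambda_rw(n)$. It remains to estimate
\[
 X=\int_{K_n>l+r}\psi(N_n)\,f_r\circ T^n\cdot g_l\,d\nu .
\]

\medskip\noindent\textbf{Step 2. Renewal decomposition.}
Suppose that $K_n=l+1+j+r$ with $j\ge0$. Let $i$ be the time of the $(l+1)$-st
renewal. Let $i+t$ be the time of the $(l+1+j)$-th renewal, and put $h=n-i-t$. Let
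$c$ and $c'$ count the visits to $M$ during $(0,i]$ and $(i+t,n]$. Then
\[
 t=\tau_j(S^{l+1}\omega),\qquad N_n=c+\sigma_j(S^{l+1}\omega)+c' .
\]
For $x=(i,c)$ with $0\le c\le i$, and $y=(h,c')$ with $0\le c'\le h$, define
\begin{align*}
 G_x(\omega)&=g_l(\omega,\ell)\,\one\{N_i(\omega,\ell)=c\},
 \qquad\text{where }\ell=\tau_{l+1}(\omega)-i,\\
 H_y(\omega)&=f_r(T^h(\omega,0))\,\one\{K_h(\omega,0)=r,\ N_h(\omega,0)=c'\}.
\end{align*}
Here $G_x(\omega)=0$ unless $0\le\ell<\tau(\omega_0)$. The function $G_x$ depends
only on the coordinates $\le l$, and $H_y$ only on the coordinates $\ge0$. Put
$V_x=\mathbb E(G_x\circ S^{-l-1}\,|\,\omega^+)$. By Lemma \ref{dec}(i),
$\|V_x\|\le C\|G_x\|_1$. With $t=n-i-h$ we obtain
\begin{align*}
 \bar\tau X&=\sum_{x,y}\sum_{j\ge0}\int G_x\cdot
 \bigl[\one_{\tau_j=t}\,\psi(c+c'+\sigma_j)\,H_y\circ S^j\bigr]\circ S^{l+1}\,dm\\
 &=\sum_{x,y}\int H_y\cdot U_{n-i-h}^{c+c'}V_x\,dm .
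\end{align*}

For fixed $i$, the functions $G_{(i,c)}$ have disjoint supports inside
$\{\tau_{l+1}\ge i\}$. For fixed $h$, the functions $H_{(h,c')}$ have disjoint
supports inside $\{\tau_{r+1}>h\}$. Lemma \ref{weight}(ii) gives
\begin{equation}\label{GH}
 \sum_c\|G_{(i,c)}\|_1\le C\Lambda_lw(i),\qquad
 \sum_{c'}\|H_{(h,c')}\|_1\le C\Lambda_rw(h).
\end{equation}
By Lemma \ref{cutoff} we may replace $U_t^{c+c'}$ by $u(t,c+c')\Pi$. The error is
at most $C\Lambda_l\Lambda_r(w*\eta*w)_n\le C\Lambda_l\Lambda_rw(n)$. We are left
with the scalar sum
\[
 X'=\sum_{x,y}m(G_x)\,m(H_y)\,u[x,y],\qquad u[x,y]=u(n-i-h,\,c+c').
\]

\medskip\noindent\textbf{Step 3. Cancellation at both ends.}
Put $\bar x=(i\bmod d,\,0)$ and $\bar y=(h\bmod d,\,0)$. For a fixed residue $e$,
\[
 \sum_{x:\,i\equiv e}G_x(\omega)=\sum_{\ell\equiv-e}g_l(\omega,\ell),\qquad
 \sum_{y:\,h\equiv e}H_y(\omega)=\sum_{\ell\equiv e}f_r(S^r\omega,\ell).
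\]
By Step 1 both functions have zero integral. Hence $X'$ does not change if
$u[x,y]$ is replaced by the second difference
\[
 \nabla(x,y)=u[x,y]-u[x,\bar y]-u[\bar x,y]+u[\bar x,\bar y].
\]
We have $|\nabla|\le2$. By \eqref{GH} and Lemma \ref{weight}(i), the terms with
$i>n/2$ and $h>n/2$ contribute at most $C\Lambda_l\Lambda_r\eps_n^2$.

Suppose that $h\le n/2$. We pass from $y$ to $\bar y$ by first lowering $c'$ in
unit steps, and then lowering $h$ in steps of size $d$. Since $c'\le h$, Lemma
\ref{cutoff} gives
\[
 |u[x,y]-u[x,\bar y]|\le h\,\eta_{n-i-h}+\sum_{s=0}^{h-1}\eta_{n-i-s}.
\]
The same bound holds for $\bar x$, with $i\bmod d$ in place of $i$. Therefore
\[
 \sum_x|m(G_x)\nabla(x,y)|
 \le C\Lambda_l\,h\Bigl(\sup_{t\ge n/2}(w*\eta)_t+\sup_{t\ge n/4}\eta_t\Bigr)
 \le C\Lambda_l\,h\,w(n).
\]
So the absolute values of the terms with $h\le n/2$ add up to at most
\[
 C\Lambda_l\Lambda_r\,w(n)\sum_{h\le n}hw(h)\le C\Lambda_l\Lambda_r\zeta_n .
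\]
The terms with $i\le n/2$ are bounded in the same way, with $x$ and $y$ exchanged.
\end{proof}

We now prove Theorem \ref{main}.

(a) Take $\psi(c)=1-\chi(c/k)$. The quantity to be bounded is
$\int\psi(N_n)\hat f\circ T^n\cdot\hat g\,d\nu$. On $\{K_n\ge1\}$ we use
Proposition \ref{key}. On $\{K_n=0\}$ the integrand vanishes unless
$N_n>k\ge b\ln n$. By \eqref{many} and \eqref{bchoice}, this part is at most
$C\eps_n/n\le C\zeta_n$.

(b) Proposition \ref{key} with $\psi\equiv1$ and $k=1$ gives
\begin{equation}\label{tower}
 C_n(f,g)=\int_{K_n=0}\hat f\circ T^n\cdot\hat g\,d\nu+\cO(\zeta_n).
\end{equation}
Now apply \eqref{symdiff}.

(c) The integrand in \eqref{tower} equals $\mu(f)\mu(g)$ unless the orbit is over
$M$ at time $0$ or at time $n$. The exceptional part of $\{K_n=0\}$ has measure at
most
\[
 2\int_{\tau>n}\sigma\,dm\le2b\ln n\cdot m(\tau>n)+C\vartheta^{b\ln n}
 \le C\eps_n\frac{\ln n}{n}.
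\]
Applying \eqref{symdiff} again completes the proof. \qed

\section{Polynomial tails and $\alpha$-mixing: proof of Theorem \ref{poly}}

\subsection{The measure of $C_{n,b}$}

\begin{lemma}\label{markov}
For $k\ge0$,
$\ \mu(R>n)\le\mu(N_n\le k)\le2\mu\bigl(R>n/(2k+2)\bigr)$.
\end{lemma}

\begin{proof}
The first inequality holds because $(R>n)=\{N_n=0\}$. Let $s=n/(2k+2)$, and
suppose that $N_n(x)\le k$. Consider an integer $0\le j<n$ with $R(\cF^jx)\le s$.
It precedes by at most $s$ either the time $n$ or a visit to $M$ in $[1,n]$. So
there are at most $(k+1)s=n/2$ such integers. Hence
$\sum_{j=0}^{n-1}\one_{R>s}(\cF^jx)\ge n/2$, and Markov's inequality applies.
\end{proof}

Recall that $\mu(R>n)=\mu(M)\sum_{j\ge n}\mu_M(R>j)$. We take $a=\alpha_0$.

Under the hypothesis of (a), the lemma shows that
$\eps_n=(n^{-1}\ln(n+1))^{\alpha_0-1}$ is admissible. Theorem \ref{main}(b) then
gives the upper bound. The example that attains it is Proposition \ref{logex}
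below.

Under the hypothesis of (b), the lemma gives $\mu(C_{n,b})=n^{1-\alpha_0+o(1)}$.
Thus $\eps_n=n^{1-\alpha_0+\delta}$ is admissible for every small $\delta>0$.
Parts (b) and (c) of Theorem \ref{main} give \eqref{rel} and its version for
observables supported in $M$. The error is uniform on bounded subsets of
$\cH^-\times\cH^+$.

\subsection{The $\alpha$-mixing coefficients}

Centred indicator functions are bounded by $1$. So \eqref{rel} gives
$\alpha(n)\le(1+o(1))\mu(C_{n,b})$.

For the lower bound put $j=\lfloor\sqrt n\rfloor$ and $n'=n+2j+1$. Define
\[
 B^s=\{N_j\le b\ln n\}\in\fF^s,\qquad B^u=\cF^{j+1}B^s\in\fF^u,\qquad
 Z=\cF^{j+1}\{N_{n'}\le b\ln n\}.
\]
By the ergodic theorem $\mu(B^u)=\mu(B^s)\to0$. A point of $Z$ visits $M$ at most
$b\ln n$ times during $[-j,n+j]$. Hence
$Z\subset B^u\cap C_{n,b}\cap\cF^{-n}B^s$. By \eqref{many}--\eqref{tail} and
\eqref{symdiff},
\begin{align*}
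 \mu(Z)&\ge\nu(K_{n'}=0)-C\eps_n/n
 \ge\nu(K_n=0)-(2j+1)\,m(\tau>n)-C\eps_n/n\\
 &\ge\mu(C_{n,b})-C\eps_n/\sqrt n .
\end{align*}
Taking $\delta<1/2$, we get $\mu(Z)=(1-o(1))\mu(C_{n,b})$. Let $f=\one_{B^s}$ and
$g=\one_{B^u}$. The integral in \eqref{rel} is then at least
\[
 (1-\mu(B^s))^2\mu(Z)-\mu(C_{n,b}\setminus Z)=(1-o(1))\mu(C_{n,b}).
\]
This completes the proof of (b).

\subsection{Systems without clustering}

To prove (c), it suffices to show that for some $\kappa>0$,
\begin{equation}\label{nc}
 \mu(1\le N_n\le b\ln n)\le n^{1-\alpha_0-\kappa+o(1)} .
\end{equation}
As in \cite{CZ08,BK}, we separate the orbits with one long excursion from those
with two. Take $p$ from (NC) with $B=2b$. Put $\kappa=p/(1+\alpha_0+p)<1/2$ and
$t=n^{1-\kappa}$. Let
\[
 Z_t=\{x\in M:R(x)>t\text{ and }R(F^ix)>t\text{ for some }1\le i\le2b\ln t\}.
\]
We apply (NC) to the sets $M_j$ with $t<j\le t^{1/(1-p)}$, and the tail bound to
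the larger $j$. This gives $\mu(Z_t)\le t^{-\alpha_0-p+o(1)}$.

Suppose that $1\le N_n(x)\le b\ln n$. The visits to $M$ cut $[0,n]$ into at most
$b\ln n+1$ intervals. If two of them are longer than $t$, then the earlier one
ends at a time $i\in[1,n]$ with $\cF^ix\in FZ_t$. Such points have measure at most
$n\mu(Z_t)$.

Otherwise one interval has length at least $n-tb\ln n$, which exceeds $n/2$ for
large $n$. At least one of its endpoints is a visit to $M$. That visit occurs
within $tb\ln n$ of time $0$ or of time $n$. At that moment the orbit lies in
$M\cap(R>n/2)$ or in the $F$-image of this set, respectively. Such points have
measure at most $2(tb\ln n+1)\mu_M(R>n/2)$.

By the choice of $\kappa$, both bounds are at most $n^{1-\alpha_0-\kappa+o(1)}$.
This proves \eqref{nc}. \qed

\section{Optimality of the bounds}

In both examples below $m$ is a product measure and $(\cM,\cF,\mu)=(\Delta,T,\nu)$.
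The values of $\tau$ have greatest common divisor $1$, so the system is mixing.

\begin{proposition}\label{sharp}
For each $\alpha_0>1$ there is a system with admissible rate
$\eps_n=n^{1-\alpha_0}$ and with the following property. For all large $n$, there
are $f,g$ of norm at most $1$ for which the error in Theorem \ref{main}(a) is at
least $\zeta_n/C$, for every permitted $k$.
\end{proposition}

\begin{proof}
Let $M$ be the base, so that $\sigma\equiv1$. Let $m(\tau=j)$ be proportional to
$j^{-1-\alpha_0}$ for $j\ge1$. Condition (NC) holds by independence, so
$n^{1-\alpha_0}$ is admissible by \eqref{nc}.

Put $t_i=m(\tau\ge i)$. Then $\mu(R=i)=t_i/\bar\tau$. Take $f=\one_M$ and
\[
 g=\frac{t_n}{t_R}\ \text{ on }(R\le n),\qquad
 g=-\frac{nt_n}{\sum_{i>n}t_i}\ \text{ on }(R>n).
\]
Then $\mu(g)=0$. The norm $\|g\|_+$ is bounded uniformly in $n$, so normalising
$g$ costs only a constant. Let $\psi(c)=1-\chi(c/k)$, and note that $\psi(0)=0$.
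Decomposing at the first and last renewals, we find that the error equals
\[
 \int\psi(N_n)\hat f\circ\cF^n\cdot g\,d\mu
 =\frac{t_n}{\bar\tau}\sum_{t+h<n}u(t,1)\,t_{h+1}
 \Bigl(\one_{h=0}-\frac1{\bar\tau}\Bigr)
 =\frac{t_n}{\bar\tau}\sum_{t=0}^{n-1}u(t,1)\,\mu(R>n-t).
\]
All terms of the last sum are nonnegative. We have
$u(t,1)\ge\sum_jm(\tau_j=t)-m(\tau_{2k}\ge t)$. By the renewal theorem and
Markov's inequality, this lower bound tends to $1/\bar\tau$, uniformly for
$t\ge n/2$ and $k\le\sqrt n$. So the error is at least
$C^{-1}n^{-\alpha_0}\sum_{j\le n/2}j^{1-\alpha_0}$, which has the order of
$\zeta_n$.
\end{proof}

\begin{proposition}\label{logex}
For each $\alpha_0>1$ there is a system satisfying {\rm(A1)--(A3)}, with
$\mu(M_j)=c\,j^{-1-\alpha_0}$ for $j\ge2$, such that
$C_n(\one_M,\one_M)\ge C^{-1}(n^{-1}\ln n)^{\alpha_0-1}$ for large $n$.
\end{proposition}

\begin{proof}
Let $\cA=\{2,3,\dots\}$, $\sigma(j)=\lceil\ln j\rceil$ and $\tau(j)=j\sigma(j)$.
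Note that $\tau(2)=2$ and $\tau(9)=27$ are coprime. Give the symbol $j$ a
probability proportional to $j^{-1-\alpha_0}/\sigma(j)$. In the column of $j$, let
$M$ consist of the levels divisible by $j$. Then (A3) holds, and $\mu(M_j)$ has
the stated form. For large $n$,
\[
 \nu(K_n=0)\ge\frac1{2\bar\tau}\int_{\tau\ge2n}\tau\,dm
 \ge C^{-1}\sum_{j\ge4n/\ln n}j^{-\alpha_0}
 \ge C^{-1}\Bigl(\frac{\ln n}{n}\Bigr)^{\alpha_0-1}.
\]
Now use \eqref{symdiff} and Theorem \ref{main}(c) with
$\eps_n=(n^{-1}\ln(n+1))^{\alpha_0-1}$.
\end{proof}

\begin{remark}
Our errors should be compared with the one stated in \eqref{VZ}. For a
semi-dispersing billiard in a rectangle, that formula would give an error
$\cO(n^{-2})$. This cannot hold when $\mu(f)\mu(g)\ne0$.

Indeed, in that billiard $\mu_M(R>n)\asymp n^{-2}$ and (NC) holds. Moreover, a
proportion of $M\cap(R>n)$ that is bounded away from zero is mapped by $F$ into
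$(R>c\sqrt n)$; see \cite{SV,CZ08}. For such a point $y$, the points $\cF^{-i}Fy$
with $n-c\sqrt n\le i\le n$ have $N_n=1$. Hence
$\mu(C_{n,b})-\mu(R>n)\ge C^{-1}n^{-3/2}$. On the other hand, Theorem
\ref{main}(c) holds with error $\cO(n^{-2}\ln n)$. So the set $C_{n,b}$ is needed
for a precise formula even when $\mu(R>n)$ gives the correct leading order.
\end{remark}

\section{Applications to billiards: proof of Theorem \ref{bill}}\label{secbill}

We consider the stadium, the flowers of \cite{CZ05,BK}, and the dispersing tables
with cusps of \cite{CM,CZ08}. The flowers are generic tables bounded by dispersing
curves and by focusing circular arcs shorter than a semicircle. They have no cusps
and satisfy Bunimovich's defocusing condition. For stadia and flowers, $M$
consists of the collisions with dispersing walls and the first collision of each
series on a focusing arc. For tables with cusps, $M$ is obtained by removing the
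long series of collisions in the cusps. We use the following known results.
\begin{itemize}
\item In all three cases $\cF$ is mixing, (A1)--(A3) hold, and H\"older
observables are dynamically H\"older \cite{M04,CZ05,BG,CM,BMT,BK}.
\item We have $\mu_M(R>n)\asymp n^{-\alpha_0}$, with $\alpha_0=3$ for flowers and
$\alpha_0=2$ in the other two cases \cite{CZ05,CM,BMT}.
\item Condition (NC) holds for tables with cusps \cite{CZ08} and for flowers
\cite[Section 3]{BK}.
\item In the stadium, $nC_n(f,g)\to c_*\mu(f)\mu(g)$ for dynamically H\"older
$f,g$ supported in $M$ with nonzero means \cite[Section 1.1]{BMT}.
\end{itemize}

\medskip\noindent\textbf{Case I. The stadium.}
The last fact and Theorem \ref{poly}(b) give $n\mu(C_{n,b})\to c_*$ and
$n\alpha(n)\to c_*$. Let $\lambda_n$ be the image of $n\mu|_{C_{n,b}}$ under
$x\mapsto(x,\cF^nx)$. Let $\mathrm{Leb}_i$ be normalised length on
$\Gamma_i\times\{0\}$. By \eqref{rel}, we must show that along each parity class
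of $n$,
\begin{equation}\label{weak}
 \lambda_n\longrightarrow\frac{c_*}{2}\sum_{i\in\mathbb Z_2}
 \mathrm{Leb}_i\otimes\mathrm{Leb}_{i+n}\qquad\text{weakly}.
\end{equation}
The total masses agree in the limit. It therefore suffices to show that every weak
limit point dominates the right side. For this we may discard any orbits we like.
We keep the nearly vertical orbits that turn a bounded number of times. The
description of one turn is known, see \cite{AHO,BG}. We derive it because we need
the joint law of several turns.

\emph{One turn.} Let an orbit bounce between the flat sides at a small angle
$\gamma$ to the vertical. A crossing of the table takes about $z=L/(2\tan\gamma)$
collisions. If the flat sides were prolonged, the first collision beyond their end
would occur at distance $2u\tan\gamma$ from it, for some $u\in(0,1)$.

We compute to first order in $\gamma$. A reflection from the semicircle at
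horizontal distance $\xi$ beyond the end lowers the signed angle by $2\xi$. After
the first such reflection the angle is $\gamma(1-4u)$. The next collision occurs at
signed distance $2\gamma(1-3u)$ beyond the end. If $u>1/3$, this collision is on a
flat side. If $u<1/3$, it is on the semicircle. The angle then becomes
$\gamma(8u-3)$, and the following collision is at $2\gamma(5u-2)<0$. So the orbit
turns back, and its angle is multiplied by
\[
 \beta(u)=\begin{cases}3-8u,&0<u<1/3,\\ 4u-1,&1/3<u<1.\end{cases}
\]
Each turn contains one visit to $M$. The collisions keep alternating between the
upper and lower halves of the table.

Fix $\delta>0$, and suppose that $u$ is at distance at least $\delta$ from
$\{0,1/3,1\}$. Each of the collision maps just used extends smoothly to the
vertical orbit through the endpoints of the flat sides. It remains smooth up to
$\gamma=0$ after positions and angles are divided by $\gamma$. So the parameters of
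the next crossing are
\[
 z'=z\,H(1/z,u),\qquad u'=D(1/z,u)-z'\pmod1 .
\]
Here $H$ and $D$ are smooth up to $1/z=0$, and $H(0,u)=1/\beta(u)$. The number $D$
is the distance from the end to the first flat collision after the turn, measured
in units of the new step $L/z'$.

\emph{Several turns.} Consider a curve $z=z(u)$, $0<u<1$, with $z\asymp n$ and
$|dz/du|\le2$. Along it, away from the excluded values of $u$,
\[
 \frac{dz'}{du}=z\,(1/\beta)'(u)+\cO(1),\qquad
 \frac{du'}{du}=-\frac{dz'}{du}+\cO(1).
\]
The derivative $(1/\beta)'$ is bounded away from zero. Hence, apart from a set of
$u$ of measure $\cO(\delta)+o(1)$, the curve splits into pieces of length
$\cO(1/n)$. Each piece is mapped with distortion $1+o(1)$ onto a curve of the same
kind.

Start on $\Gamma_i$, moving in a given direction, at distance $sL$ from the end
ahead. Write $z=n/v$, and fix $v>0$. Denote the parameters of the successive
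crossings by $(z_j,u_j)$, $j\ge0$. Then $u_0=-sz\bmod1$. So, apart from one
interval of length $\cO(1/n)$, the range $0<s<1$ also splits into short pieces that
are mapped onto curves of the above kind. Take $s$ uniform. By induction, letting
$n\to\infty$ and then $\delta\to0$, the vector $(s,u_0,\dots,u_{j-1})$ converges in
law to a vector of independent uniform variables. Jointly with it, $z_j/z_0$
converges to $\Theta_j=\prod_{l<j}\beta(u_l)^{-1}$. We have
\[
 \mathbb E\,\Theta_j=y^j,\qquad y=\int_0^1\frac{du}{\beta(u)}=\frac34\ln3<1 .
\]

\emph{Summation over the number of turns.} Put $c_0=L^2/(4(\pi+L))$. For each side
and each direction, $n\,d\mu=(1+o(1))\frac{c_0}2\,ds\,dv$, locally uniformly in
$v$.

In the limit, the orbits with no turn before time $n$ are those with $0<v<s$. They
travel a distance $vL$. The two directions together contribute
$\frac{c_0}2\,\mathrm{Leb}_i\otimes\mathrm{Leb}_{i+n}$.

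Now fix $j\ge1$. Suppose that at time $n$ the orbit has turned $j$ times and has
completed a fraction $s'$ of its current crossing. It belongs to $C_{n,b}$ for
large $n$, and $n=sz_0+z_1+\dots+z_{j-1}+s'z_j+\cO(j)$. In the limit,
\[
 v=s+\Theta_1+\dots+\Theta_{j-1}+s'\Theta_j,\qquad\text{so that}\quad
 dv=\Theta_j\,ds' .
\]
So each direction contributes at least
$\frac{c_0}2\,y^j\,\mathrm{Leb}_i\otimes\mathrm{Leb}_{i+n}$ to any limit point.
Finally,
\[
 c_0\Bigl(1+2\sum_{j\ge1}y^j\Bigr)=c_0\,\frac{1+y}{1-y}=c_* .
\]
This proves \eqref{weak}.

\medskip\noindent\textbf{Case II. Bunimovich flowers.}
By Theorem \ref{poly}(c), we need only integrate over $(R>n)$. This set consists of
the points on a focusing arc $\Gamma_i$ whose next $n$ collisions are on the same
arc. Put $\gamma=\pi/2-|\varphi|$. Each of these collisions preserves $\varphi$ and
moves $r$ by $2\rho_i\gamma$. The orbit cannot jump over the missing part of the
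circle, which is longer than a semicircle. So the set is parametrised by the
initial and final positions $(r,r')\in\Gamma_i\times\Gamma_i$, with
$\gamma=|r'-r|/(2n\rho_i)$. In these coordinates,
\[
 d\mu=\frac{\sin\gamma\,d\gamma\,dr}{2|\partial Q|}
 =\bigl(1+\cO(n^{-2})\bigr)\frac{|r'-r|\,dr\,dr'}{8|\partial Q|\rho_i^2n^2}.
\]
The formula follows from the continuity of $f$ and $g$.

\medskip\noindent\textbf{Case III. Billiards with cusps.}
Again we need only integrate over $(R>n)$, and we may treat one cusp at a time. We
use the adiabatic description of a series of collisions in a cusp, cf.\
\cite{CM,BCD}.

Write the walls as $y=\pm(a_\pm x^2/2+\cO(x^3))$, so that $\bar a=(a_++a_-)/2$.
Let $x_j$ be the abscissa of the $j$-th collision of a series. Let $\Phi_j$ be the
angle between the following chord and the vertical, counted positive away from the
vertex. Then $\varphi_j=\Phi_j+\cO(x_j)$, and
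\[
 \Phi_{j+1}-\Phi_j=2a_\pm x_{j+1}+\cO(x_{j+1}^2),\qquad
 x_{j+1}-x_j=(|y_j|+|y_{j+1}|)\tan\Phi_j .
\]
Let $h=\min_jx_j$. Each collision increases $\Phi$ by at least $h/C$. So a series
with at least $n$ collisions has $h\le C/n$.

Fix $\delta>0$, and put $X=x/h$. On $|\Phi|\le\pi/2-\delta$, two steps of the
recursion form a consistent one-step scheme, with step $2h$, for the equations
\[
 \dot X=\bar aX^2\tan\Phi,\qquad\dot\Phi=2\bar aX .
\]
At the deepest collision $X=1$ and $\Phi=\cO(h)$. Along the solution through
$(1,0)$ we have $X^2\cos\Phi=1$. Hence $W(\Phi)=\int_0^\Phi\sqrt{\cos t}\,dt$ grows
at the constant speed $2\bar a$. Convergence of the scheme gives, uniformly in this
range of angles as $h\to0$,
\[
 x_j\sqrt{\cos\varphi_j}=h(1+o(1)),\qquad
 W(\varphi_{j+n})-W(\varphi_j)=2\bar a\,n\,x_j\sqrt{\cos\varphi_j}+o(1).
\]
In particular $nx_j$ is bounded. Define $\varphi'$ by
$W(\varphi')=W(\varphi)+2\bar a\,nx\sqrt{\cos\varphi}$. Then $\varphi'$ is the
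angle after $n$ collisions, up to $o(1)$. Also
\[
 d\mu=(1+o(1))\frac{\cos\varphi\,dx\,d\varphi}{2|\partial Q|}
 =(1+o(1))\frac{\sqrt{\cos\varphi\cos\varphi'}\,d\varphi\,d\varphi'}
 {4\bar a|\partial Q|\,n},\qquad\varphi<\varphi' .
\]
The collisions alternate between the two walls. This gives the stated integral,
restricted to $|\varphi|,|\varphi'|\le\pi/2-\delta$.

It remains to bound the rest of $(R>n)$. A series has at least $1/(Ch)$
collisions, and at most $C\delta/h+C$ of them have $|\Phi|>\pi/2-\delta$. So the
omitted points have measure at most
\[
 C(\delta+o(1))\int_{M\cap(R>n)}R\,d\mu\le C(\delta+o(1))/n .
\]
Letting $\delta\to0$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of
stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.}
\textbf{1} (2001).

\bibitem{AHO} D. Armstead, B. Hunt and E. Ott, Power-law decay and self-similar
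distributions in stadium-type billiards, \emph{Physica D} \textbf{193} (2004).

\bibitem{BCD} P. B\'alint, N. Chernov and D. Dolgopyat, Limit theorems for
dispersing billiards with cusps, \emph{Comm. Math. Phys.} \textbf{308} (2011).

\bibitem{BG} P. B\'alint and S. Gou\"ezel, Limit theorems in the stadium billiard,
\emph{Comm. Math. Phys.} \textbf{263} (2006).

\bibitem{BK} P. B\'alint and \'A. Kom\'alovics, Improved estimates of statistical
properties in some non-uniformly hyperbolic dynamical systems, arXiv:2501.16102.

\bibitem{BP} S. Bochner and R. S. Phillips, Absolutely convergent Fourier
expansions for non-commutative normed rings, \emph{Ann. of Math.} \textbf{43}
(1942).

\bibitem{BMT} H. Bruin, I. Melbourne and D. Terhesiu, Sharp polynomial bounds on
decay of correlations for multidimensional nonuniformly hyperbolic systems and
billiards, \emph{Ann. H. Lebesgue} \textbf{4} (2021); arXiv:1811.07775.

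\bibitem{BT} H. Bruin and D. Terhesiu, Upper and lower bounds for the correlation
function via inducing with general return times, \emph{Ergodic Theory Dynam.
Systems} \textbf{38} (2018).

\bibitem{C99} N. Chernov, Decay of correlations and dispersing billiards,
\emph{J. Stat. Phys.} \textbf{94} (1999).

\bibitem{CM} N. Chernov and R. Markarian, Dispersing billiards with cusps: slow
decay of correlations, \emph{Comm. Math. Phys.} \textbf{270} (2007).

\bibitem{CZ05} N. Chernov and H.-K. Zhang, Billiards with polynomial mixing rates,
\emph{Nonlinearity} \textbf{18} (2005).

\bibitem{CZ08} N. Chernov and H.-K. Zhang, Improved estimates for correlations in
billiards, \emph{Comm. Math. Phys.} \textbf{277} (2008).

\bibitem{CNW} J. Chover, P. Ney and S. Wainger, Functions of probability measures,
\emph{J. Analyse Math.} \textbf{26} (1973).

\bibitem{D} C. P. Dettmann, New horizons in multidimensional diffusion: the
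Lorentz gas and the Riemann hypothesis, \emph{J. Stat. Phys.} \textbf{146} (2012).

\bibitem{G} S. Gou\"ezel, Sharp polynomial estimates for the decay of
correlations, \emph{Israel J. Math.} \textbf{139} (2004).

\bibitem{M04} R. Markarian, Billiards with polynomial decay of correlations,
\emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004).

\bibitem{S} O. Sarig, Subexponential decay of correlations, \emph{Invent. Math.}
\textbf{150} (2002).

\bibitem{SV} D. Sz\'asz and T. Varj\'u, Limit laws and recurrence for the planar
Lorentz process with infinite horizon, \emph{J. Stat. Phys.} \textbf{129} (2007).

\bibitem{VZ} S. Vaienti and H.-K. Zhang, Optimal bounds for decay of correlations
and $\alpha$-mixing for nonuniformly hyperbolic dynamical systems,
arXiv:1605.01793.

\bibitem{Y98} L.-S. Young, Statistical properties of dynamical systems with some
hyperbolicity, \emph{Ann. of Math.} \textbf{147} (1998).

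\bibitem{Y99} L.-S. Young, Recurrence times and rates of mixing,
\emph{Israel J. Math.} \textbf{110} (1999).

\end{thebibliography}
\end{document}
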